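\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbf M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bS}{\mathbb S}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{An Elementary Proof of Coverage and Adaptation for Needlet Confidence Bands on Compact Homogeneous Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a bounded density on a compact homogeneous manifold. Kerkyacharian, Nickl and Picard proved that a confidence band centred at a needlet estimator has adaptive size, and that it covers $f$ in finite samples if the approximation errors of $f$ obey a two-sided bound. We give a short proof of this theorem, with the original constants and a smaller remainder. A net and Bernstein's inequality for exponential sums can replace the needlet frame, so that a band with these properties requires no cubature formula, no kernel localisation and no smoothness of the spectral cut-off. The two-sided bound for the H\"older functions $(1-\langle x,x_0\rangle)^{\alpha/2}$ on the sphere is derived from the binomial series.

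\textit{MSC 2020:} 62G07, 62G15, 42C40
\end{abstract}

\section{Introduction}

We observe $n$ independent points with density $f$ on a compact homogeneous manifold $\M$ of dimension $d$, for example the sphere $\bS^d$. We want a confidence band for $f$ whose size reflects the unknown smoothness of $f$. Over full H\"older classes no such band exists \cite{Low}. It does exist for self-similar functions, whose approximation errors are bounded from below as well as from above \cite{PT,GN}. On $\M$ this is the main result of Kerkyacharian, Nickl and Picard \cite{KNP}. It consists of a bound on the size of their band, its asymptotic coverage, and its coverage in finite samples (Theorems 3, 4 and 5 of the arXiv version, whose numbering we use). Their Proposition 6 supplies examples on $\bS^d$.

The proof in \cite{KNP} rests on the cubature and product theorems of \cite{GP} and on the pseudodifferential kernel estimate of \cite{GM}. Later density estimators on manifolds also rely on localised kernels \cite{Kueh,CGKPP}. Later work on self-similarity \cite{Bull,CCK,Arm} treats other bands, on Euclidean domains. We know of no other proof of the theorem of \cite{KNP}.

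We simplify the argument in three places. First, the analysis on $\M$ is reduced to the fact that a band-limited function attains half of its supremum on a net (Proposition \ref{net}). This discretises the supremum norm, and it also bounds the number of eigenfunctions and the kernel of the estimator. The resulting band depends on the geometry only through a covering number and the volume. The theorems are proved for every \emph{admissible} choice of three constants in the band size, and one line shows that the constants of \cite{KNP} are admissible. So the original band is covered as well. The appendix checks, without \cite{GM}, that those particular constants are finite.

Second, we do not locate the estimated resolution level on both sides in order to prove coverage. A lower bound is enough, and it follows from one chain of inequalities on one event. The exceptional probabilities form a geometric series. This replaces the remainder $2(j_{\max}-m)n_2^{-\kappa}$ of \cite{KNP} by $2n_2^{-\kappa}$.

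Third, we replace the longest computation of \cite{KNP}, the verification of self-similarity for the examples. There the upper bound uses localisation and trigonometric approximation, and the lower bound evaluates Gegenbauer integrals in terms of Gamma functions. Here the approximation error is written exactly as a series of nonnegative terms, from which both bounds are read off.

The individual tools are classical. The derivative bound behind Proposition \ref{net} is due to Ragozin \cite{Rag} and Pesenson \cite{Pes}, and the use of such bounds for random polynomials goes back to Salem and Zygmund \cite{SZ}. The union bound in Proposition \ref{conc} and the triangle inequalities for Lepski's rule \cite{Lep} are those of \cite{GN,KNP}. Arguing deterministically on a single event is common practice, see for instance \cite{Arm}. Section \ref{valid} combines Schoenberg's positivity \cite{Sch} with the idea, from Newman and Rivlin \cite{NR}, that a $p$-th power is essentially of degree $\sqrt p$; see also \cite{Guy} for Gegenbauer approximation of power series. Evaluation at the singular point is used in \cite{KNP} too.

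One hypothesis has to be made explicit. The indicator in Theorem 5 of \cite{KNP} is derived there from the assumption that the grid of resolution levels reaches the point where bias and noise balance. Without this assumption the statement is false (Remark \ref{short}). Our Theorem \ref{cov} holds for every grid, and it implies the original statement under that assumption.

\section{Compact Homogeneous Manifolds and Nets}

\subsection{The Laplace Operator and the Smoothed Projection}

Let a compact connected Lie group $G$ act transitively on $\M$. Let $dx$ be an invariant measure, of total mass $|\M|$. An $Ad$-invariant inner product on $Lie(G)$ induces a Riemannian metric on $\M$, with distance
$$d_\M(x,y)=\inf\{|Y|: Y\in Lie(G),\ e^Y.x=y\}.$$
The derivatives $D_Yh(x)=\frac{d}{ds}h(e^{sY}.x)|_{s=0}$ are skew-symmetric in $L^2(\M)$. The Laplace operator is $\cL=\sum_iD_{Y_i}^2$, where $(Y_i)$ is any orthonormal basis of $Lie(G)$. It is elliptic and commutes with the action of $G$. Let $(e_i)$ be a real orthonormal basis of eigenfunctions of $-\cL$, with eigenvalues $\lambda_i\ge0$. The spaces
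$$V_j=\mathrm{span}\{e_i:\lambda_i\le4^j\},\qquad j\ge0,$$
are finite-dimensional and $G$-invariant.

Fix any function $a:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For a finite signed measure $\nu$ put
$$A_j(x,y)=\sum_ia(\lambda_i/4^j)e_i(x)e_i(y),\qquad A_j\nu(y)=\int_\M A_j(x,y)\,d\nu(x),$$
and write $A_jf$ if $d\nu=f\,dx$. We denote by $\|\cdot\|_\Omega$ the supremum norm over $\Omega\subseteq\M$. The symbols $\lesssim$ and $\simeq$ stand for one- and two-sided bounds up to positive constants.

\subsection{Band-Limited Functions on a Net}

As $\M$ is a compact manifold of dimension $d$, there are a constant $k_0$ and sets $\cN_j\subset\M$, $j\ge0$, with $|\cN_j|\le k_02^{jd}$, such that every point of $\M$ lies within distance $2^{-j-1}$ of $\cN_j$. Put $w=k_0/|\M|$.

\begin{prop}\label{net}
For every $j\ge0$, $h\in V_j$ and $y\in\M$,
\begin{equation}\label{norming}
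\|h\|_\infty\le2\max_{\eta\in\cN_j}|h(\eta)|,\qquad \sum_{\lambda_i\le4^j}e_i(y)^2\le w2^{jd}.
\end{equation}
Consequently
\begin{equation}\label{kernel}
\|A_j(\cdot,y)\|_2^2\le w2^{jd},\qquad \|A_j(\cdot,y)\|_\infty\le w2^{jd}.
\end{equation}
\end{prop}

\begin{proof}
Let $|Y|=1$. Completing $Y$ to an orthonormal basis gives $\|D_Yh\|_2^2\le\langle-\cL h,h\rangle\le4^j\|h\|_2^2$. So $D_Y$ is a skew-symmetric operator on $V_j$ of norm at most $2^j$, and
$$g(s)=h(e^{sY}.y)=(e^{sD_Y}h)(y)$$
is a finite linear combination of exponentials $e^{\mathrm i\omega s}$ with $\omega\in[-2^j,2^j]$. Bernstein's inequality \cite[Chapter 11]{Boas} states that any such sum satisfies $\sup_{\mathbb R}|g'|\le2^j\sup_{\mathbb R}|g|$. Hence $h$ is Lipschitz with constant $2^j\|h\|_\infty$. Comparing a maximiser of $|h|$ with the nearest point of $\cN_j$ gives the first claim.

In particular, restriction to $\cN_j$ is injective on $V_j$, so $\dim V_j\le k_02^{jd}$. The sum in (\ref{norming}) does not depend on the choice of orthonormal basis of $V_j$. It is therefore $G$-invariant, hence constant, and its integral is $\dim V_j$. This proves the second claim. Finally (\ref{kernel}) follows from Parseval's identity and the Cauchy--Schwarz inequality.
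\end{proof}

\subsection{Admissible Constants}

Call $(C,D,k)$ \emph{admissible} if for every $j\ge0$ there is a nonempty family $\Phi_j$ of at most $k2^{jd}$ continuous functions such that, for all $\phi\in\Phi_j$ and all finite signed measures $\nu$,
\begin{equation}\label{adm}
\|\phi\|_2\le1,\qquad\|\phi\|_\infty\le D2^{jd/2},\qquad\|A_j\nu\|_\infty\le C2^{jd/2}\max_{\psi\in\Phi_j}\Big|\int\psi\,d\nu\Big|.
\end{equation}
The band of \cite{KNP} is defined through needlets. These are functions with $A_j(x,y)=\sum_{\eta\in\cZ_j}\phi_{j\eta}(x)\phi_{j\eta}(y)$. Its size involves three numbers $C(\M),D_1(\M),k_2$, chosen so that
\begin{equation}\label{knp}
\Big\|\sum_{\eta\in\cZ_j}|\phi_{j\eta}|\Big\|_\infty\le C(\M)2^{jd/2},\qquad\|\phi_{j\eta}\|_\infty\le D_1(\M)2^{jd/2},\qquad|\cZ_j|\le k_22^{jd}.
\end{equation}

\begin{prop}\label{triples}
The triple $(2\sqrt w,\sqrt w,k_0)$ is admissible. So is every triple $(C(\M),D_1(\M),k_2)$ as in (\ref{knp}).
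\end{prop}

\begin{proof}
For the first take $\Phi_j=\{A_j(\cdot,\eta)/\sqrt{w2^{jd}}:\eta\in\cN_j\}$, and use Proposition \ref{net} with $h=A_j\nu$. For the second take $\Phi_j=\{\phi_{j\eta}:\eta\in\cZ_j\}$. Since $A_j\nu=\sum_\eta\phi_{j\eta}\int\phi_{j\eta}\,d\nu$, only the $L^2$-bound needs proof. It follows from
$$\|\phi\|_2^4\le\sum_\eta\langle\phi_{j\eta},\phi\rangle^2=\langle A_j\phi,\phi\rangle\le\|\phi\|_2^2,\qquad\phi\in\Phi_j.\qedhere$$
\end{proof}

From now on $(C,D,k)$ is any admissible triple.

\section{Linear Estimators and their Uniform Fluctuations}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$, bounded density $f$ and empirical measure $P_n$. The linear needlet estimator is $f_n(j)=A_jP_n$, and its mean is $A_jf$. For $x\ge0$ define
\begin{equation}\label{sigma}
\sigma(n,l,x)=C2^{ld/2}\left(\sqrt{\frac{2\|f\|_\infty z}{n}}+\frac{2D2^{ld/2}z}{3n}\right),\qquad z=\log(2k2^{ld})+x.
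\end{equation}
This quantity increases with $l$. With the constants (\ref{knp}) it is exactly the function $\sigma$ of \cite{KNP}. As in that paper, $\|f\|_\infty$ is treated as known.

\begin{prop}\label{conc}
For all $n\ge1$, $x\ge0$ and $0\le j\le l$,
$$\Pr\{\|f_n(j)-A_jf\|_\infty>\sigma(n,l,x)\}\le2^{(j-l)d}e^{-x}.$$
\end{prop}

\begin{proof}
We use Bernstein's deviation inequality \cite[Section 2.2]{Mas}: the average of $n$ i.i.d.\ centred variables, bounded in modulus by $b$ and of variance at most $v$, exceeds $\sqrt{2vz/n}+bz/(3n)$ in modulus with probability at most $2e^{-z}$. For $\phi\in\Phi_j$ it applies to $\int\phi\,d(P_n-P)$ with $v=\|f\|_\infty$ and $b=2D2^{ld/2}$. The threshold is then the bracket in (\ref{sigma}). By (\ref{adm}) and a union bound, the probability in question is at most $k2^{jd}\cdot2e^{-z}=2^{(j-l)d}e^{-x}$.
\end{proof}

In \cite{KNP} the level $j=0$ is defined separately, by $A_0f=\int f$. With that convention $f_n(0)$ is not random, Proposition \ref{conc} is trivial for $j=0$, and nothing below changes.

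\section{Confidence Bands}\label{bands}

\subsection{The Resolution Level and the Band}

We recall the procedure of \cite{KNP}. Fix $\Omega\subseteq\M$, $\kappa>0$, and integers $j_{\max}\ge1$ and $u_n\ge0$. Divide the sample into two parts of sizes $n_1\ge1$ and $n_2\ge2$, with linear estimators $f_{n_1}(j)$ and $f_{n_2}(j)$. Put $\cJ=\{0,\dots,j_{\max}\}$ and $\sigma_l=\sigma(n_2,l,\kappa\log n_2)$. Lepski's rule selects
\begin{equation}\label{lepski}
\hat j_n=\min\{j\in\cJ:\|f_{n_2}(j)-f_{n_2}(l)\|_\Omega\le4\sigma_l\text{ for all }l\in\cJ,\ l>j\}.
\end{equation}
The set always contains $j_{\max}$. The band is $C_n(x,y)=[\hat f_n(y)-s_n(x),\hat f_n(y)+s_n(x)]$, $y\in\Omega$, where
$$\hat f_n=f_{n_1}(\hat j_n+u_n),\qquad s_n(x)=1.01\,\sigma(n_1,\hat j_n+u_n,x).$$
In statements about $n\to\infty$ we assume, as in \cite{KNP}, that
\begin{equation}\label{regime}
n_1\simeq n_2,\qquad 2^{j_{\max}}\simeq\big(n_2/(\log n_2)^2\big)^{1/d}.
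\end{equation}

\subsection{Adaptation and Asymptotic Coverage}

Given $t,b_2>0$, write $B_j=b_22^{-jt}$. If
\begin{equation}\label{long}
B_{j_{\max}}\le\sigma_{j_{\max}},
\end{equation}
let $j^*=\min\{j\ge1:B_j\le\sigma_j\}-1$. Otherwise let $j^*=j_{\max}-1$. This is the level $j_n^*(t)$ of \cite{KNP}. In both cases $j^*<j_{\max}$, and
\begin{equation}\label{below}
\sigma_{j^*}<B_{j^*}\qquad\text{whenever }j^*\ge1.
\end{equation}

\begin{theo}[Size]\label{size}
Suppose that $f$ is bounded and $\|A_jf-f\|_\Omega\le B_j$ for all $j\ge0$. Then for every $n$ and every $x>0$,
$$\Pr\{s_n(x)>1.01\,\sigma(n_1,j^*+u_n+1,x)\}\le(j_{\max}-j^*)n_2^{-\kappa}.$$
If $r_n(t)=(\log n/n)^{t/(2t+d)}2^{u_nd/2}$ tends to zero, then $s_n(x)=O_{\Pr}(r_n(t))$.
\end{theo}

Coverage also needs a lower bound for the approximation errors.

\begin{condition}\label{ss}
The density $f$ is bounded and, for some $t,b_2>0$ and $0<b(n)\le b_2$,
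$$\|A_jf-f\|_\Omega\le b_22^{-jt}\quad(j\ge0),\qquad\|A_jf-f\|_\Omega\ge b(n)2^{-jt}\quad(j\in\cJ).$$
\end{condition}

This is Condition 1 of \cite{KNP}. There both bounds are imposed on the grids $\cJ$ of all sample sizes, and these grids exhaust the nonnegative integers.

\begin{theo}[Asymptotic coverage]\label{asy}
Suppose that Condition \ref{ss} holds for every $n$, and that $u_n+t^{-1}\log_2b(n)\to\infty$. Then for every $x>0$,
$$\liminf_n\Pr\{f(y)\in C_n(x,y)\text{ for all }y\in\Omega\}\ge1-e^{-x}.$$
This holds uniformly over densities that share $t$, $b_2$, the sequence $b(n)$ and a bound for $\|f\|_\infty$.
\end{theo}

\subsection{Coverage in Finite Samples}

Let $m^*$ be the least integer with $b(n)2^{tm^*}\ge7b_2$, so that $m^*\ge1$. Put
$$m=\min(j^*,m^*),\qquad\ell=j^*-m+u_n.$$

\begin{theo}[Finite sample coverage]\label{cov}
Under Condition \ref{ss}, for every $n$ and every $x>0$,
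\begin{equation}\label{main}
\Pr\{f(y)\in C_n(x,y)\text{ for all }y\in\Omega\}\ge1-e^{-x}-2n_2^{-\kappa}-I\{100B_\ell>\sigma(n_1,\ell,x)\}.
\end{equation}
If (\ref{long}) holds, the indicator in (\ref{main}) is at most
$$\mathcal I_n=I\left\{100\sqrt{\frac{n_1}{n_2}}\,\frac{A(n_2,j^*+1,\kappa\log n_2)}{A(n_1,j^*+u_n-m,x)}>2^{(u_n-m-1)(\frac d2+t)}\right\},$$
where $A(n,l,x)=\sigma(n,l,x)\sqrt{n/2^{ld}}$.
\end{theo}

The lower bound in Theorem 5 of \cite{KNP} is $1-e^{-x}-2(j_{\max}-m)n_2^{-\kappa}-\mathcal I_n$. Under (\ref{long}) it follows from Theorem \ref{cov}, because $j_{\max}-m\ge1$.

\begin{remark}[Short grids]\label{short}
Under (\ref{regime}), inequality (\ref{long}) holds for all large $n$ (Section \ref{last}). It is used in the last display of Section 5.3 of \cite{KNP}, and the bound with $\mathcal I_n$ can fail without it. To see this, let $f$ be one of the densities of Section \ref{valid}, with $\Omega=\bS^d$. Take $j_{\max}=1$, $n_1=n_2$, $x=\kappa\log n_2$, and a constant $u_n=u$ with $2^{(u-1)t}\ge100$. Then $j^*=m=0$ and $\mathcal I_n=0$, so the asserted lower bound is $1-3n_2^{-\kappa}$. But the band is centred at level $u$ or $u+1$. There the bias exceeds a positive constant, while the fluctuations and $s_n(x)$ tend to zero. So the coverage probability tends to zero, and the bound fails at every large $n$. The asymptotic requirement (\ref{regime}) does not exclude $j_{\max}=1$ at any single $n$.
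\end{remark}

\section{Proofs for Section \ref{bands}}

Write $N_j=\|f_{n_2}(j)-A_jf\|_\infty$.

\subsection{Proof of Theorem \ref{cov}}

Let $E$ be the event that $N_j\le\sigma_{j^*}$ for all $j\le j^*$. By Proposition \ref{conc},
$$\Pr(E^c)\le n_2^{-\kappa}\sum_{j\le j^*}2^{(j-j^*)d}\le2n_2^{-\kappa}.$$
On $E$ we have $\hat j_n\ge j^*-m$. For otherwise $m=m^*$ and $\hat j_n<j^*$, and Condition \ref{ss}, (\ref{lepski}) and (\ref{below}) give the contradiction
$$7B_{j^*}\le b(n)2^{-\hat j_nt}\le\|A_{\hat j_n}f-f\|_\Omega\le N_{\hat j_n}+4\sigma_{j^*}+N_{j^*}+B_{j^*}<7B_{j^*}.$$
We may assume that the indicator in (\ref{main}) vanishes. On $E$ the level $L=\hat j_n+u_n$ is at least $\ell$, so
$$\|A_Lf-f\|_\Omega\le B_\ell\le0.01\,\sigma(n_1,\ell,x)\le0.01\,\sigma(n_1,L,x).$$
Since $L$ is independent of the first subsample, Proposition \ref{conc} gives $\|f_{n_1}(L)-A_Lf\|_\infty\le\sigma(n_1,L,x)$ with probability at least $1-e^{-x}$. Adding the two bounds proves (\ref{main}).

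For the last claim, inserting the definition of $A$ gives
$$\mathcal I_n=I\{100\cdot2^{-(u_n-m-1)t}\sigma_{j^*+1}>\sigma(n_1,\ell,x)\}.$$
Now $B_\ell=2^{-(u_n-m-1)t}B_{j^*+1}$, and $B_{j^*+1}\le\sigma_{j^*+1}$ under (\ref{long}). \qed

\subsection{Proof of Theorems \ref{size} and \ref{asy}}\label{last}

The event in Theorem \ref{size} is $\{\hat j_n>j^*+1\}$. It is empty if (\ref{long}) fails. If (\ref{long}) holds, then $B_l\le\sigma_l$ for $l>j^*$. By Proposition \ref{conc}, outside an event of probability at most $(j_{\max}-j^*)n_2^{-\kappa}$,
$$\|f_{n_2}(l)-f\|_\Omega\le N_l+B_l\le2\sigma_l,\qquad j^*<l\le j_{\max}.$$
Then $j^*+1$ passes the test in (\ref{lepski}). This proves the first claim of Theorem \ref{size}.

Now assume (\ref{regime}). Uniformly in $j\in\cJ$ we have $\sigma_j\simeq\sqrt{2^{jd}\log n/n}$. So $B_j/\sigma_j\simeq2^{-j(t+d/2)}\sqrt{n/\log n}$, which tends to infinity at $j=1$ and to zero at $j=j_{\max}$. Hence for large $n$ inequality (\ref{long}) holds and
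\begin{equation}\label{rate}
2^{j^*}\simeq(n/\log n)^{1/(2t+d)}.
\end{equation}
If $r_n(t)\to0$, then $u_n\lesssim\log n$, and (\ref{sigma}) and (\ref{rate}) give $\sigma(n_1,j^*+u_n+1,x)\lesssim r_n(t)+r_n(t)^2$. Since $j_{\max}n_2^{-\kappa}\to0$, Theorem \ref{size} follows.

In Theorem \ref{asy} we have $u_n-m\to\infty$, because $m<1+t^{-1}\log_2(7b_2/b(n))$. Also $j^*\simeq\log n$ by (\ref{rate}). So for large $n$,
$$\sigma(n_1,\ell,x)\ge\sigma(n_1,j^*+1,x)\gtrsim\sigma_{j^*+1}\ge B_{j^*+1}=2^{(u_n-m-1)t}B_\ell,$$
and the indicator in (\ref{main}) eventually vanishes. The implied constants depend on $f$ only through $t$, $b_2$ and an upper bound for $\|f\|_\infty$, since always $\|f\|_\infty\ge1/|\M|$. \qed

\section{Validity of Condition \ref{ss} on the Sphere}\label{valid}

Let $\M=\bS^d$, $d\ge1$, so that $\cL$ is the spherical Laplacian. Fix $x_0\in\bS^d$ and put $v(x)=\langle x,x_0\rangle$.

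\begin{prop}\label{cusp}
Let $f_\alpha=(1-v)^{\alpha/2}$, where $\alpha>0$ is not an even integer. If $x_0\in\Omega$, then $\|A_jf_\alpha-f_\alpha\|_\Omega\simeq2^{-j\alpha}$ for $j\ge0$.
\end{prop}

Thus the density $f_\alpha/\int f_\alpha$ satisfies Condition \ref{ss} with $t=\alpha$ and constant $b(n)$.

\begin{proof}
We first treat the powers $v^p$. Let $Z_\lambda(x,y)$ be the kernel of the projection onto the $\lambda$-eigenspace of $-\cL$, divided by its constant value on the diagonal. Then $|Z_\lambda|\le1$ by the Cauchy--Schwarz inequality. A polynomial in $\langle x,y\rangle$ is a finite linear combination of the $Z_\lambda$ (the Funk--Hecke theorem, \cite[Chapter 1]{DX}), so we can write
$$\langle x,y\rangle^p=\sum_\lambda\pi_\lambda Z_\lambda(x,y).$$
The left side is a sum of products $g(x)g(y)$ with $g$ a monomial. It is thus a positive semidefinite kernel, and $\pi_\lambda\ge0$. Setting $x=y$ gives $\sum\pi_\lambda=1$. Therefore
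$$q_p:=\|v^p-A_jv^p\|_\infty=(v^p-A_jv^p)(x_0)=\sum_\lambda\pi_\lambda\big(1-a(\lambda/4^j)\big)\in[0,1].$$
Fix an integer $r>\alpha/2$. We claim that, uniformly in $p\ge1$ and $j$,
\begin{equation}\label{q}
q_p\lesssim(p/4^j)^r,\qquad1-q_p\lesssim(4^j/p)^{d/2}.
\end{equation}
For the first bound, use $1-a(s)\le(2s)^r$ and expand $v^p$ in powers of $v-1$. Since $(v-1)^i$ vanishes to order $2i$ at $x_0$, only the terms with $i\le r$ contribute:
$$(4^j/2)^rq_p\le\sum_\lambda\pi_\lambda\lambda^r=\big((-\cL)^rv^p\big)(x_0)=\sum_{i\le r}\binom pi\big((-\cL)^r(v-1)^i\big)(x_0)\lesssim p^r.$$
For the second bound, (\ref{kernel}) and the inequality $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$ give
$$1-q_p=A_jv^p(x_0)\le w2^{jd}\int_{\bS^d}|v|^p\lesssim2^{jd}\int_0^\infty e^{-p\theta^2/2}\theta^{d-1}d\theta\lesssim2^{jd}p^{-d/2}.$$

Now take the binomial series $f_\alpha=\sum_pc_pv^p$, in which $c_0=1$ and $c_{p+1}/c_p=1-(1+\alpha/2)/(p+1)$. No $c_p$ is zero. For $p>\alpha/2$ the $c_p$ have a common sign and $|c_p|\simeq p^{-1-\alpha/2}$. In particular the series converges uniformly. For large $j$ we have $q_p=0$ for all $p\le\alpha/2$, and then
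$$\|A_jf_\alpha-f_\alpha\|_\Omega=\sum_{p>\alpha/2}|c_p|\,q_p,$$
because the triangle inequality is an equality at $x_0$. By (\ref{q}) this sum is at most a constant times
$$4^{-jr}\sum_{1\le p\le4^j}p^{r-1-\alpha/2}+\sum_{p>4^j}p^{-1-\alpha/2}\lesssim2^{-j\alpha}.$$
Again by (\ref{q}), there is a constant $K$ such that $q_p\ge1/2$ for $p\ge K4^j$. So the sum is at least a constant times $\sum_{p\ge K4^j}p^{-1-\alpha/2}\simeq2^{-j\alpha}$.

For the finitely many remaining $j$ the error is finite. It is also positive: it is at least $|(A_jf_\alpha-f_\alpha)(x_0)|$ in general, and for $\Omega=\bS^d$, or any neighbourhood $\Omega$ of $x_0$, it cannot vanish because $A_jf_\alpha$ is smooth and $f_\alpha=2^{\alpha/2}|\sin(\theta/2)|^\alpha$ is not smooth along a great circle through $x_0$. For other sets $\Omega\ni x_0$ the lower bound is asserted only for large $j$, and Condition \ref{ss} only when $\Omega$ is a neighbourhood of $x_0$.
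\end{proof}

Proposition 6 of \cite{KNP} is the case $\Omega=\bS^d$. It is proved there for the multiplier $a(i/2^j)$ on harmonics of degree $i$. The proof above covers that variant as well. It uses only that the multiplier lies in $[0,1]$, equals $1$ for $\lambda\le c4^j$ and vanishes for $\lambda\ge c'4^j$, with constants $c,c'>0$.

\appendix
\section{Finiteness of the Needlet Constants}

Nothing above depends on this appendix. It shows that finite numbers as in (\ref{knp}) exist, by the wave equation method of Cheeger, Gromov and Taylor \cite{CGT}.

By definition $\phi_{j\eta}=\sqrt{b_\eta}\,K_F(\cdot,\eta)$, where $F(\xi)=\sqrt{a(\xi^2)}$ and
$$K_H(x,y)=\sum_iH(2^{-j}\sqrt{\lambda_i})e_i(x)e_i(y).$$
The nodes $\eta\in\cZ_j$ and weights $b_\eta$ are those of the cubature formula of \cite[Theorem 5.3]{GP}. The nodes are $c2^{-j}$-separated for a constant $c>0$, and $b_\eta\lesssim2^{-jd}$. As in the proof of Proposition 1 of \cite{KNP}, we take $\sqrt a$ to be smooth. Summing (\ref{norming}) over dyadic blocks of eigenvalues gives
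\begin{equation}\label{KH}
|K_H(x,y)|\lesssim2^{jd}\sup_\xi(1+|\xi|)^{d+1}|H(\xi)|.
\end{equation}
For the metric $d_\M$ we have $\sum_i(D_{Y_i}h)^2=|\nabla h|^2$, so $\cL$ is its Laplace--Beltrami operator. Waves therefore travel at unit speed: $\cos(s\sqrt{-\cL})$ enlarges supports by at most $|s|$.

Let $\chi$ be smooth and even, equal to $1$ on $[-1/2,1/2]$ and compactly supported in $(-1,1)$. Suppose that $\rho=2^jd_\M(x,y)\ge1$, and define $H$ by $\widehat H(s)=(1-\chi(s/\rho))\widehat F(s)$. By Fourier inversion, $K_{F-H}$ is the kernel of a superposition of the operators $\cos(s2^{-j}\sqrt{-\cL})$ with $s/\rho\in\mathrm{supp}\,\chi$. Hence $K_F(x,y)=K_H(x,y)$. Since $\widehat F$ is a Schwartz function, the supremum in (\ref{KH}) is $O(\rho^{-d-1})$. For $\rho<1$ apply (\ref{KH}) to $F$ itself. Together these give
$$|\phi_{j\eta}(x)|\lesssim2^{jd/2}\big(1+2^jd_\M(x,\eta)\big)^{-d-1}.$$
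By separation, a ball of radius $2^{q-j}$, $q\ge0$, contains $O(2^{qd})$ nodes. All three bounds in (\ref{knp}) follow.

\begin{thebibliography}{99}\small

\bibitem{Arm} T.~B. Armstrong. Adaptation bounds for confidence bands under self-similarity. \emph{Bernoulli} 27 (2021). arXiv:1810.09762.

\bibitem{Boas} R.~P. Boas. \emph{Entire Functions}. Academic Press, 1954.

\bibitem{Bull} A.~D. Bull. Honest adaptive confidence bands and self-similar functions. \emph{Electron. J. Stat.} 6 (2012), 1490--1516.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor. Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds. \emph{J. Differential Geom.} 17 (1982), 15--53.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Anti-concentration and honest, adaptive confidence bands. \emph{Ann. Statist.} 42 (2014), 1787--1818.

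\bibitem{CGKPP} G. Cleanthous, A. Georgiadis, G. Kerkyacharian, P. Petrushev and D. Picard. Kernel and wavelet density estimators on manifolds and more general metric spaces. \emph{Bernoulli} 26 (2020). arXiv:1805.04682.

\bibitem{DX} F. Dai and Y. Xu. \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}. Springer, 2013.

\bibitem{GM} D. Geller and A. Mayeli. Continuous wavelets on compact manifolds. \emph{Math. Z.} 262 (2009), 895--927.

\bibitem{GP} D. Geller and I.~Z. Pesenson. Band-limited localized Parseval frames and Besov spaces on compact homogeneous manifolds. \emph{J. Geom. Anal.} 21 (2011), 334--371.

\bibitem{GN} E. Gin\'e and R. Nickl. Confidence bands in density estimation. \emph{Ann. Statist.} 38 (2010), 1122--1170.

\bibitem{Guy} J. Guyker. Least squares approximations of power series. \emph{Int. J. Math. Math. Sci.} (2006), Article 53474.

\bibitem{KNP} G. Kerkyacharian, R. Nickl and D. Picard. Concentration inequalities and confidence bands for needlet density estimators on compact homogeneous manifolds. \emph{Probab. Theory Related Fields} 153 (2012), 363--404. arXiv:1102.2450.

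\bibitem{Kueh} A. Kueh. Locally adaptive density estimation on the unit sphere using needlets. \emph{Constr. Approx.} 36 (2012). arXiv:1104.1807.

\bibitem{Lep} O.~V. Lepski. Asymptotically minimax adaptive estimation I: Upper bounds. Optimally adaptive estimates. \emph{Theory Probab. Appl.} 36 (1991), 682--697.

\bibitem{Low} M.~G. Low. On nonparametric confidence intervals. \emph{Ann. Statist.} 25 (1997), 2547--2554.

\bibitem{Mas} P. Massart. \emph{Concentration Inequalities and Model Selection}. Lecture Notes in Math. 1896, Springer, 2007.

\bibitem{NR} D.~J. Newman and T.~J. Rivlin. Approximation of monomials by lower degree polynomials. \emph{Aequationes Math.} 14 (1976), 451--455.

\bibitem{Pes} I. Pesenson. Bernstein--Nikolskii inequalities and Riesz interpolation formula on compact homogeneous manifolds. \emph{J. Approx. Theory} 150 (2008). arXiv:1403.4561.

\bibitem{PT} D. Picard and K. Tribouley. Adaptive confidence interval for pointwise curve estimation. \emph{Ann. Statist.} 28 (2000), 298--335.

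\bibitem{Rag} D.~L. Ragozin. Polynomial approximation on compact manifolds and homogeneous spaces. \emph{Trans. Amer. Math. Soc.} 150 (1970), 41--53.

\bibitem{SZ} R. Salem and A. Zygmund. Some properties of trigonometric series whose terms have random signs. \emph{Acta Math.} 91 (1954), 245--301.

\bibitem{Sch} I.~J. Schoenberg. Positive definite functions on spheres. \emph{Duke Math. J.} 9 (1942), 96--108.

\end{thebibliography}

\end{document}
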